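\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\BB}{\mathbb B}
\newcommand{\bj}{\mathbf j}
\newcommand{\eps}{\varepsilon}
\def\avint{\mathop{\,\rlap{-}\!\!\int}\nolimits}

\title{The vanishing sensing radius limit for taxis models:\\ sharp stability range and optimal convergence rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

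\begin{document}
\maketitle

\begin{abstract}
We study nonlocal adhesion and chemotaxis systems in a bounded domain as the sensing radius $r$ tends to zero. Eckardt, Painter, Surulescu and Zhigun proved convergence to the local system along a sequence, under a global smallness condition on the coefficients. We show that the limit is governed by a pointwise two-sided stability condition. Its upper threshold is the parabolicity of the local system, and its lower threshold is determined by the Fourier transform of the sensing kernel. For rough data we prove convergence under this condition and a restriction at large densities. If the local solution is strong, the condition is needed only along that solution and no global hypothesis remains. The whole family then converges uniformly, with errors $O(r)$ in $L^p$ and $O(r^{1/p})$ in $W^{1,p}$ for the standard kernels. Examples show that neither threshold can be moved and that both rates are optimal, the first one in dimensions $n\ge2$.
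\end{abstract}

\section{Introduction}

A migrating cell probes its surroundings over a finite distance $r$. Continuum models of adhesion \cite{APS,GC} and of chemotaxis \cite{HPS,OH} account for this by replacing the gradient of a signal $u$ with
\[
\mathcal A_ru(x)=\frac1r\avint_{B_1}u(x+ry)\frac{y}{|y|}F_r(r|y|)\,dy
\qquad\text{or}\qquad
\mathring\nabla_ru(x)=\frac nr\avint_{S_1}u(x+ry)\,y\,dS(y),
\]
respectively. Here $B_1$ and $S_1$ are the unit ball and the unit sphere in $\R^n$. The following is assumed throughout.

\begin{Assumptions}[Interaction force]
The map $(r,\rho)\mapsto F_r(\rho)$ is continuous and positive on $[0,r_0]^2$, and $F_0(0)=n+1$.
\end{Assumptions}

Hillen, Painter and Schmeiser \cite{HPS} asked whether solutions of such models approach those of the local models as $r\to0$. Eckardt (Krasnianski), Painter, Surulescu and Zhigun \cite{EPSZ} gave a rigorous answer. They observed that, away from the boundary, $\mathcal A_ru=\mathcal T_r\nabla u$ and $\mathring\nabla_ru=\mathcal S_r\nabla u$, where
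\begin{align*}
\mathcal T_rX(x)&=\int_0^1\avint_{B_1}(X(x+rsy)\cdot y)\frac y{|y|}F_r(r|y|)\,dy\,ds,\\
\mathcal S_rX(x)&=n\int_0^1\avint_{S_1}(X(x+rsy)\cdot y)\,y\,dS(y)\,ds,
\end{align*}
and $X$ is set to zero outside the domain $\Omega$. For $\cR_r\in\{\mathcal T_r,\mathcal S_r\}$ they studied the system
\begin{equation}\label{sys}
\begin{aligned}
\partial_tc_r&=\nabla\cdot\big(D_c(c_r,v_r)\nabla c_r-c_r\chi(c_r,v_r)\cR_r(\nabla g(c_r,v_r))\big)+f_c(c_r,v_r),\\
\partial_tv_r&=D_v\Delta v_r+f_v(c_r,v_r),
\end{aligned}
\end{equation}
with $D_v\ge0$, no-flux boundary conditions, and initial values $(c_0,v_0)$. The \emph{local problem} is \eqref{sys} with $\cR_0=\mathrm{Id}$. Put
\[
a(c,v):=c\chi(c,v),\qquad b(c,v):=\partial_cg(c,v).
\]
The main result of \cite{EPSZ} (Theorem 5.8 in the arXiv version) assumes global bounds on the coefficients and
\begin{equation}\label{small}
\sup|a|\,\sup|b|<\inf D_c .
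\end{equation}
It provides a sequence $r_m\to0$ along which solutions converge in $L^2$ to a local solution. It gives no rate, and it excludes the classical choice of constant $\chi$. The simulations in \cite{EPSZ} suggest more, namely convergence for as long as the local diffusivity $D_c-ab$ stays positive.

Localisation limits are also known for related models. J\"ungel, Portisch and Zurek \cite{JPZ} treat positive definite kernels on the torus by entropy methods, and Doumic, Hecht, Perthame and Peurichard \cite{DHPP} treat cross-diffusion systems without self-diffusion. Chen, G\"ottlich and Knapp \cite{CGK} consider a single equation with linear diffusion and a concentrating attractive potential. A different scaling leads to Cahn--Hilliard systems \cite{CES}. These works use the special structure of their equations and do not cover \eqref{sys}. We know of no improvement of \eqref{small} and of no error estimate for \eqref{sys}.

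We show that the relevant condition is
\begin{equation}\label{stab}
-\frac1\mu<\frac{c\chi\,\partial_cg}{D_c}<1 .
\end{equation}
Here $-\mu\in(-1,0]$ is the infimum of the Fourier transform of an explicit kernel, and the left inequality is void if $\mu=0$. Our results are as follows.
\begin{enumerate}
\item For rough data, \eqref{small} can be replaced by a uniform version of \eqref{stab} and a restriction outside a compact set of states (Theorem \ref{thmA}). This contains the theorem of \cite{EPSZ}.
\item If \eqref{stab} holds along a strong local solution, then the whole family converges to it uniformly, with explicit rates (Theorem \ref{thmB}). No growth, sign or smallness condition is imposed on the coefficients.
\item Beyond either threshold in \eqref{stab} the convergence theorem is false (Theorem \ref{thmC}), and the rates in $L^p$ (for $n\ge2$) and in $W^{1,p}$ are optimal (Theorem \ref{thmD}).
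\end{enumerate}

The first result uses an entropy whose second derivative is tuned to the spectrum of $\cR_r$. The second rests on maximal $L^p$ regularity which is uniform in $r$. To prove it we adapt the compactness method of Avellaneda and Lin \cite{AL} and the real-variable argument of Caffarelli and Peral \cite{CP}. The rate in $L^p$ then follows by duality of Aubin--Nitsche type. From \cite{EPSZ} we take the functional setting and the idea of moving $\cR_r$ onto the test function when passing to the limit.

Section \ref{sec:not} fixes the notation. Section \ref{sec:op} deals with the operators $\cR_r$, and Section \ref{sec:lin} with linear equations involving them. The convergence theorems are stated and proved in Section \ref{sec:main}. Section \ref{sec:sharp} contains the examples, and Section \ref{sec:disc} lists what remains open.

\section{Notation and classical estimates}\label{sec:not}

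Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, $Q_T=(0,T)\times\Omega$, and $\Omega_r=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>r\}$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $q'$ for the conjugate exponent, and $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing and its extensions. Constants $C$ do not depend on $r$ unless this is indicated. An equation $\partial_tu=\nabla\cdot\bj+h$ with no-flux condition means that
\[
\langle\partial_tu,\varphi\rangle=-\langle\bj,\nabla\varphi\rangle+\langle h,\varphi\rangle\qquad\text{for all }\varphi\in C^1(\overline\Omega)\text{ and a.a. }t.
\]
We set $\omega(r)=\max_{\rho\le r}|F_r(\rho)-(n+1)|$ if $\cR_r=\mathcal T_r$, and $\omega(r)=0$ if $\cR_r=\mathcal S_r$. Thus $\omega(r)\to0$, and $\omega(r)=O(r)$ if $F$ is Lipschitz.

For $1<p<\infty$ let
\[
\cX_\tau=\{u\in L^p(0,\tau;W^{1,p}(\Omega)):\ \partial_tu\in L^p(0,\tau;(W^{1,p'}(\Omega))^*),\ u(0)=0\}
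\]
with its natural norm, and let $W^{2,1}_p(Q_T)=L^p(0,T;W^{2,p}(\Omega))\cap W^{1,p}(0,T;L^p(\Omega))$. We use the following classical facts.
\begin{itemize}
\item[(P1)] Let $A\in C(\overline{Q_T})$ be positive and $G,h\in L^p(Q_T)$. The no-flux problem $\partial_tu=\nabla\cdot(A\nabla u+G)+h$ has a unique solution in $\cX_T$, and $\|u\|_{\cX_T}\le C\|(G,h)\|_{L^p(Q_T)}$ \cite[Theorem 2.2]{DZ}.
\item[(P2)] If moreover $\nabla A$ is bounded and $G=0$, then $\partial_\nu u=0$ and $\|u\|_{W^{2,1}_p(Q_T)}\le C\|h\|_{L^p(Q_T)}$ \cite{DHP}.
\item[(P3)] For $p>n+2$ and $\alpha=1-\frac{n+2}p$ we have $\cX_\tau\subset C^{\alpha/2,\alpha}(\overline{Q_\tau})$, uniformly in $\tau\le T$, and functions in $W^{2,1}_p(Q_T)$ are continuous and have bounded gradients. For $q<n+2$ the gradient maps $W^{2,1}_q(Q_T)$ boundedly into $L^m(Q_T)$ if $\frac1m\ge\frac1q-\frac1{n+2}$. See \cite[Chapter II, \S3]{LSU} for the embeddings of $W^{2,1}_p$; that of $\cX_\tau$ is the parabolic Morrey inequality.
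\item[(P4)] The Neumann heat semigroup is strongly continuous on $L^p(\Omega)$ and on $W^{1,p}(\Omega)$.
\end{itemize}

\section{The operators $\mathcal T_r$ and $\mathcal S_r$}\label{sec:op}

In polar coordinates one finds
\begin{equation}\label{kernel}
\cR_rX(x)=\int_{B_1}\Theta_r(z)X(x+rz)\,dz,\qquad \Theta_r(z)=\frac{j_r(|z|)}{|B_1|\,|z|^{n-1}}\,\frac{zz^T}{|z|^2},
\end{equation}
where $j_r=1$ for $\mathcal S_r$ and $j_r(t)=\int_t^1\rho^{n-1}F_r(r\rho)\,d\rho$ for $\mathcal T_r$. The map $r\mapsto\Theta_r$ is continuous into $L^1$, $\|\Theta_r-\Theta_0\|_{L^1}\le C\omega(r)$, and $\int\Theta_0$ is the identity matrix. Hence, as in \cite{EPSZ}, the operators $\cR_r$ are uniformly bounded in every $L^q$, are self-adjoint in $L^2$, and converge strongly to the identity if $q<\infty$. Let $\cR_r^0$ be given by \eqref{kernel} with $\Theta_0$ in place of $\Theta_r$. Then, for $\beta\in C(\overline\Omega)$,
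\begin{equation}\label{comm}
\|(\cR_r-\cR_r^0)X\|_q\le C\omega(r)\|X\|_q,\qquad
\|\cR_r(\beta X)-\beta\cR_rX\|_q\le C\sup_{|x-y|\le r}|\beta(x)-\beta(y)|\,\|X\|_q.
\end{equation}

\subsection{Spectral bounds}

Introduce the probability density
\[
K=\frac{1_{B_1}}{|B_1|}\quad\text{for }\mathcal S_r,\qquad K(x)=\frac{n+1}{|B_1|}(1-|x|)_+\quad\text{for }\mathcal T_r.
\]
Put $K_r=r^{-n}K(\cdot/r)$ and
\[
\phi(|\xi|)=\int K(x)\cos(\xi\cdot x)\,dx,\qquad \mu=-\inf\phi .
\]
We have $\phi(0)=1$, $|\phi(k)|<1$ for $k>0$, and $\phi(\infty)=0$. Thus $0\le\mu<1$.

\begin{Example}
For $\mathcal S_r$ one has $\phi(k)=\Gamma(1+\frac n2)(2/k)^{n/2}J_{n/2}(k)$, and $\mu\approx0.217$, $0.132$, $0.086$ for $n=1,2,3$. For $\mathcal T_r$ the function $k^{n+1}\phi(k)$ is a positive multiple of $\int_0^kt^{n/2}J_{n/2}(t)\,dt$. If $n\ge2$, this oscillates with growing amplitude, so that $\mu>0$. If $n=1$, then $\phi(k)=2(1-\cos k)/k^2$ and $\mu=0$.
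\end{Example}

\begin{Lemma}[Spectrum]\label{spec}
On any open set $\Omega$ we have $-\mu\le\cR^0_r\le1$ in $L^2(\Omega)^n$. Consequently,
\begin{equation}\label{polar}
\langle X,\cR_r^0Y\rangle\le\tfrac14\|X+Y\|_2^2+\tfrac\mu4\|X-Y\|_2^2 .
\end{equation}
Moreover, $\cR_r^0\nabla u=\nabla K_r*u$ in $\Omega_r$ for $u\in H^1(\Omega)$.
\end{Lemma}

\begin{proof}
Let $\sigma$ be the measure $n\,dS/|S_1|$ on $S_1$, respectively $(n+1)\,dy/(|B_1||y|)$ on $B_1$. On $\R^n$ the operator $\cR_r^0$ has the symbol $\Phi(r\xi)$, where
\[
\Phi(\xi)=\int_0^1\int yy^T\cos(s\xi\cdot y)\,d\sigma(y)\,ds .
\]
Since $\nabla K=-y\sigma$, we have $\xi\phi(|\xi|)=\int y\sin(\xi\cdot y)\,d\sigma$. Differentiate this identity and put $k=|\xi|$. The matrix $\int yy^T\cos(\xi\cdot y)\,d\sigma$ thus has the eigenvalue $(k\phi(k))'$ on $\R\xi$ and $\phi(k)$ on $\xi^\perp$. Therefore $\Phi(\xi)$ has the eigenvalue $\phi(k)$ on $\R\xi$ and $\int_0^1\phi(sk)\,ds$ on $\xi^\perp$. Both lie in $[-\mu,1]$. Plancherel's theorem for the extension by zero gives the first claim, and polarisation gives \eqref{polar}. The last claim follows from $\Phi(\xi)\xi=\phi(|\xi|)\xi$ and the finite range of the kernels.
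\end{proof}

For real numbers $D,a,b,w$ define
\[
\Lambda(D,a,b)=\min\{D-ab,\ D+\mu ab\},\qquad q(w;D,a,b)=wD-\tfrac14(wa+b)^2-\tfrac\mu4(wa-b)^2 .
\]
Note that $\Lambda\le D$ and that $q$ is concave in $w$. For $D>0$, condition \eqref{stab} says that $\Lambda>0$. If $D,a,b,w$ are bounded functions on $\Omega$, then \eqref{polar} yields
\begin{equation}\label{coer}
\langle DX-a\cR_r^0(bX),wX\rangle\ge\int_\Omega q(w;D,a,b)|X|^2\,dx .
\end{equation}

\begin{Lemma}[Choice of a weight]\label{weight}
Let $\Lambda_0,M>0$. There are $\delta_0>0$ and a continuous function $w_0$ on the compact set $\{|D|,|a|,|b|\le M,\ \Lambda\ge\Lambda_0\}$ such that $q(w_0;D,a,b)\ge\delta_0$ on this set.
\end{Lemma}

\begin{proof}
Put $\ell=\frac{1+\mu}2$ and $E=D-\frac{1-\mu}2ab$. Then $q(w)=wE-\frac\ell2(w^2a^2+b^2)$ and $\Lambda=E-\ell|ab|$. Let $\theta=\ell|ab|/E<1$ and $w_*=\ell b^2/E$. We compute
\[
q(w_*)=\tfrac{\ell}2b^2(1-\theta^2)\ge0,\qquad q'(w_*)=E(1-\theta^2)\ge\Lambda .
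\]
Hence $q(w_*+\eta)\ge\eta\Lambda_0-\eta^2M^2/2$ for $\eta>0$. Take $w_0=w_*+\Lambda_0/M^2$.
\end{proof}

Observe that $q(w)\ge\delta_0$ and $0<D\le M$ force $w\ge\delta_0/M$.

\subsection{Approximation properties}

\begin{Lemma}[Consistency]\label{cons}
Let $1<q<\infty$. Then
\begin{align}
\|(\cR_r-\mathrm{Id})X\|_q&\le C(r^{1/q}+\omega(r))\|X\|_{W^{1,q}},\label{cons1}\\
|\langle X,(\cR_r-\mathrm{Id})Y\rangle|&\le C(r+\omega(r))\|X\|_{W^{1,q}}\|Y\|_{W^{1,q'}}.\label{cons2}
\end{align}
\end{Lemma}

\begin{proof}
On $\Omega_r$ we have $\|X(\cdot+rz)-X\|_{L^q(\Omega_r)}\le r\|\nabla X\|_q$ for $|z|\le1$. So the norm of $(\cR_r-\mathrm{Id})X$ in $L^q(\Omega_r)$ is at most $C(r+\omega(r))\|X\|_{W^{1,q}}$. In the boundary layer, the trace inequality on the level sets of the distance function gives
\[
\|X\|_{L^q(\Omega\setminus\Omega_r)}+\|\cR_rX\|_{L^q(\Omega\setminus\Omega_r)}\le C\|X\|_{L^q(\Omega\setminus\Omega_{2r})}\le Cr^{1/q}\|X\|_{W^{1,q}} .
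\]
Both claims follow, the second because $r^{1/q}r^{1/q'}=r$.
\end{proof}

\begin{Lemma}[Smoothing]\label{smooth}
Let $1<q<\infty$ and $\eps>0$. For each $r\in(0,r_0]$ there is an integral operator $\cP_r$ with $\|\cR_r-\cP_r\|_{L^q\to L^q}\le\eps$ whose kernel is smooth and satisfies
\[
P_r(x,\cdot)\in C_c^\infty(\Omega\cap B_r(x)),\qquad|\nabla_y^iP_r(x,y)|\le C(\eps)r^{-n-i}\quad(i=0,1,2).
\]
In particular, $\|\cP_r\nabla u\|_q\le C(\eps)r^{-1}\|u\|_q$.
\end{Lemma}

\begin{proof}
The family $\{\Theta_r\}$ is compact in $L^1$. So there are $\widetilde\Theta_r\in C_c^\infty(B_1)$, bounded in $C^2$ by $C(\eps)$, whose distance to $\Theta_r$ in $L^1$ is at most $\eps/2$. For $s\in(0,1)$ choose $\theta\in C_c^\infty(\Omega;[0,1])$ with $\theta=1$ on $\Omega_{sr}$ and $|\nabla^i\theta|\le C(sr)^{-i}$. Put $P_r(x,y)=r^{-n}\widetilde\Theta_r(\frac{y-x}r)\theta(y)$. The operator with kernel $r^{-n}\widetilde\Theta_r(\frac{y-x}r)(1-\theta(y))$ has norm at most $C(\eps)$ in $L^1(\Omega)$. Its norm in $L^\infty(\Omega)$ is at most $C(\eps)s$, because $|B_r(x)\cap\Omega\setminus\Omega_{sr}|\le Csr^n$. Interpolate, and take $s$ small depending on $\eps$ and $q$. The last claim follows by integration by parts.
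\end{proof}

\section{Uniform maximal regularity for a class of linear equations}\label{sec:lin}

We consider the no-flux problem
\begin{equation}\label{lin}
\partial_tu=\nabla\cdot\big(A\nabla u-a\cR_r(b\nabla u)+G\big)+h,\qquad u(0)=0 .
\end{equation}
In this section $A,a,b\in C(\overline{Q_T})$ are given functions with $\Lambda(A,a,b)\ge\Lambda_0>0$. Constants depend on them only through $\Lambda_0$, their suprema, and a modulus of continuity.

\begin{Theorem}\label{maxreg}
Let $2<p<\infty$. There is $r_1>0$ such that, for $0<r\le r_1$, $\tau\le T$ and $G,h\in L^p(Q_\tau)$, problem \eqref{lin} has a unique solution $u\in\cX_\tau$, and
\[
\|u\|_{\cX_\tau}\le C\|(G,h)\|_{L^p(Q_\tau)},
\]
with $C$ independent of $r$ and $\tau$.
\end{Theorem}

We start with the energy estimate. Approximating $w_0(A,a,b)$ from Lemma \ref{weight} uniformly, we obtain a positive $w\in C^1(\overline{Q_T})$ with $q(w;A,a,b)\ge\delta_0/2$. Test \eqref{lin} with $wu$. The terms containing derivatives of $w$ are of lower order. So \eqref{comm}, \eqref{coer} and Gronwall's lemma give, for small $r$,
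\begin{equation}\label{energy}
\sup_{t\le\tau}\|u(t)\|_2+\|\nabla u\|_{L^2(Q_\tau)}\le C\|(G,h)\|_{L^2(Q_\tau)} .
\end{equation}
This proves uniqueness. Extending the data by zero, we may now assume $\tau=T$.

Let $u\in\cX_T$ solve \eqref{lin}. For $t<0$ extend $u,G,h$ by zero and the coefficients by their values at $t=0$. The equation then holds in $(-\infty,T)\times\Omega$. Let $\BB_\rho(z)$ be the balls of this set in the metric $\max\{|t-t'|^{1/2},|x-x'|\}$. Their measure is comparable to $\rho^2\min\{\rho,1\}^n$, so that
\[
|\BB_{6\rho}(z)|\le C_d|\BB_\rho(z')|\qquad\text{for all }z,z',\rho .
\]
Thus the centred maximal operator $\cM$ for these balls is of weak type $(1,1)$ and bounded in $L^s$ for $s>1$. Put
\[
e=|\nabla u|^2,\qquad d=|G|^2+|h|^2 .
\]

\begin{Lemma}[Approximation on large scales]\label{approx}
There is $N>0$ with the following property. For every $\eta>0$ there is $\delta\in(0,\frac12)$ such that, whenever $\lambda>0$, $\rho\le\delta$, $r\le\delta\rho$,
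\[
\avint_{\BB_{4\rho}(z)}e\le\lambda\quad\text{and}\quad\avint_{\BB_{4\rho}(z)}d\le\delta\lambda,\qquad\text{we have}\qquad
\avint_{\BB_\rho(z)}\big(|\nabla u|-N\sqrt\lambda\big)_+^2\le\eta\lambda .
\]
\end{Lemma}

\begin{proof}
By linearity we may take $\lambda=1$. The constant $N$ is specified below. Suppose that the claim fails for some $\eta$, and take counterexamples with $\delta_k\to0$, centres $(t_k,x_k)$, and radii $\rho_k$, $r_k$. With $t_k^*=\min\{t_k+\rho_k^2,T\}$ put
\[
u_k(t,x)=\rho_k^{-1}u(t_k^*+\rho_k^2t,x_k+\rho_kx),\qquad\Omega^k=\rho_k^{-1}(\Omega-x_k).
\]
Then $u_k$ solves an equation of the form \eqref{lin} for $t<0$ in $\Omega^k$. Its operator $\cR^k$ has kernel $\Theta_{r_k}$ and radius $r_k/\rho_k\to0$. On $(-16,0)\times(\Omega^k\cap B_4)$, the $L^2$ norm of $\nabla u_k$ is at most $C(n)$, and the data $G_k,h_k$ tend to zero in $L^2$. Along a subsequence, the coefficients converge uniformly on bounded sets to constants $\bar A,\bar a,\bar b$ with $\Lambda\ge\Lambda_0$. We shall show that
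\begin{equation}\label{goal}
(|\nabla u_k|-N)_+\to0\quad\text{in }L^2\big((-2,0)\times(\Omega^k\cap B_1)\big).
\end{equation}
This set contains the image of $\BB_{\rho_k}(t_k,x_k)$, so \eqref{goal} is a contradiction.

\emph{Step 1: the limit.} After passing to a subsequence and rotating, either $B_5\subset\Omega^k$, in which case we put $H=\R^n$, or $\Omega^k\cap B_5=\{x_n>\gamma_k(x')\}\cap B_5$. In the second case $\gamma_k$ tends in $C^1$ to a constant $\gamma\le0$, and we put $H=\{x_n>\gamma\}$. The maps which flatten the boundary tend to the identity in $C^1$. Hence Poincar\'e's inequality and the Aubin--Lions lemma apply uniformly in $k$; the equation controls the time derivative and the variation of a spatial mean. After subtracting constants from $u_k$ we obtain, along a subsequence,
\[
1_{\Omega^k}u_k\to1_HU,\qquad1_{\Omega^k}\nabla u_k\rightharpoonup1_H\nabla U\qquad\text{in }L^2((-16,0)\times B_3).
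\]
The operators $\cR^k$ are self-adjoint and tend strongly to the identity. Testing with functions from $C_c^\infty((-16,0)\times B_3)$, we see that $\partial_tU=\widetilde A\Delta U$ in $H\cap B_3$ and $\partial_\nu U=0$ on $\partial H\cap B_3$, where $\widetilde A=\bar A-\bar a\bar b\ge\Lambda_0$. The even reflection of $U$ solves the heat equation in $(-16,0)\times B_3$. It is therefore smooth on $(-16,0]\times B_3$, and $|\nabla U|\le N$ on $(-2,0)\times B_1$. Here $N$ depends only on $n$ and on the bounds for $\widetilde A$.

\emph{Step 2: strong convergence.} Let $y_k=u_k-U$. For $\varphi\in H^1(\Omega^k)$ vanishing outside $B_2$,
\[
\langle\partial_ty_k,\varphi\rangle=-\langle\bar A\nabla y_k-\bar a\bar b\,\cR^k\nabla y_k+G_k',\nabla\varphi\rangle+\langle h_k,\varphi\rangle-\widetilde A\int_{\partial\Omega^k}\varphi\,\partial_\nu U .
\]
The field $G'_k$ collects $G_k$, the errors from freezing the coefficients, and $-\bar a\bar b(\cR^k-\mathrm{Id})\nabla U$. Both $G_k'$ and $y_k$ tend to zero in $L^2((-4,0)\times(\Omega^k\cap B_2))$, and $\partial_\nu U\to0$ uniformly on $(-4,0)\times(\partial\Omega^k\cap B_2)$.

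Take $\varphi=\zeta^2y_k$, where $\zeta\in C_c^\infty((-4,1)\times B_2)$ equals one on $(-2,0)\times B_1$. Every term with a derivative of $\zeta$ contains the factor $y_k$ and tends to zero. So does the boundary term, by the trace inequality. The commutator of $\zeta$ and $\cR^k$ tends to zero by \eqref{comm}. Dropping the nonnegative term at $t=0$, we find
\[
\int_{-4}^0\bar A\|\zeta\nabla y_k\|_2^2-\bar a\bar b\,\langle\zeta\nabla y_k,\cR^k(\zeta\nabla y_k)\rangle\,dt\le o(1).
\]
By Lemma \ref{spec} the left-hand side is at least $(\Lambda_0-o(1))\int_{-4}^0\|\zeta\nabla y_k\|_2^2\,dt$. This proves \eqref{goal}.
\end{proof}

\begin{Lemma}[$L^p$ estimate on large scales]\label{large}
There is $\delta\in(0,\frac12)$, independent of $r$, such that for small $r$ the function $e^*(z)=\sup_{\rho\ge r/\delta}\avint_{\BB_\rho(z)}e$ satisfies
\[
\|e^*\|_{L^{p/2}}\le C\|d\|_{L^{p/2}} .
\]
\end{Lemma}

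\begin{proof}
Let $\eta>0$, take $\delta$ from Lemma \ref{approx}, and put $L=C_d+2N^2+2$. Let $\lambda_0=C\delta^{-n-2}\|e\|_{L^1}$ bound all averages of $e$ over balls of radius at least $\delta/6$. For $\lambda>\lambda_0$ consider
\[
E=\{e^*>L\lambda,\ \cM d\le\delta\lambda\}.
\]
For $z\in E$ let $\rho_z$ be the largest radius with $\avint_{\BB_{\rho_z}(z)}e\ge\lambda$. Then $r/\delta\le\rho_z<\delta/6$. If $z'\in\BB_{\rho_z}(z)$, then $\BB_{\rho_z}(z)\subset\BB_{2\rho_z}(z')$, and so $e^*(z')\ge\lambda/C_d$. By Vitali's lemma there are disjoint balls $\BB_{\rho_j}(z_j)$ in this family such that the balls $\BB_{5\rho_j}(z_j)$ cover $E$. Put
\[
e_j=1_{\BB_{6\rho_j}(z_j)}\big(|\nabla u|-N\sqrt\lambda\big)_+^2 .
\]
Lemma \ref{approx} applies with radius $6\rho_j$ and gives $\int e_j\le\eta\lambda|\BB_{6\rho_j}(z_j)|$.

Let $z\in E\cap\BB_{5\rho_j}(z_j)$. For $\rho\ge\rho_j$ we have $\BB_\rho(z)\subset\BB_{6\rho}(z_j)$, so the average of $e$ over $\BB_\rho(z)$ is at most $C_d\lambda$. Hence some ball $\BB_\rho(z)$ with $\rho<\rho_j$ has an average above $L\lambda$. On this ball $e\le2N^2\lambda+2e_j$, and therefore $\cM e_j(z)>\lambda$. The weak type estimate yields $|E\cap\BB_{5\rho_j}(z_j)|\le C\eta|\BB_{\rho_j}(z_j)|$. Summing over $j$,
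\[
|\{e^*>L\lambda\}|\le C\eta\,|\{e^*\ge\lambda/C_d\}|+|\{\cM d>\delta\lambda\}|\qquad(\lambda>\lambda_0).
\]
Multiply by $\lambda^{s-1}$, where $s=p/2$, and integrate. For $\lambda\le\lambda_0$ use the weak type estimate for $e^*\le\cM e$. This gives
\[
\|e^*\|_{L^s}^s\le C\eta\|e^*\|_{L^s}^s+C(\delta)\big(\|d\|_{L^s}^s+\|e\|_{L^1}^s\big),
\]
where the first $C$ does not depend on $\eta$. The left-hand side is finite since $u\in\cX_T$. Choose $\eta$ small and use \eqref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxreg}]
Let $\cP_r$ be given by Lemma \ref{smooth} with $q=p$. Regard $a\cR_r(b\nabla u)$ as a datum in (P1). By \eqref{comm}, as $r\to0$,
\begin{equation}\label{absorb}
\|u\|_{\cX_T}\le C\|(G,h)\|_{L^p(Q_T)}+C(\eps+o(1))\|\nabla u\|_{L^p(Q_T)}+C\|\cP_r\nabla u\|_{L^p(Q_T)},
\end{equation}
with $C$ independent of $\eps$. Fix $\eps$ so small that the middle term can be absorbed for small $r$.

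Fix $x$ and put $m(t)=(\cP_r\nabla u)(t,x)$. Integrating by parts, we see that each component of $m$ is the integral of $u$ against a function in $C_c^\infty(\Omega\cap B_r(x))$. Hence the equation and the bounds on $P_r$ give
\[
r^{-2}|m(t)|+|m'(t)|\le Cr^{-n-2}\int_{\Omega\cap B_{2r}(x)}(|\nabla u|+|G|+|h|)(t,y)\,dy .
\]
Consequently,
\[
|m(t)|\le\int_{t-r^2}^t\big(r^{-2}|m|+|m'|\big)\le C\big(e^*(t,x)^{1/2}+(\cM d)(t,x)^{1/2}\big).
\]
By Lemma \ref{large} the last term in \eqref{absorb} is at most $C\|(G,h)\|_{L^p(Q_T)}$. This proves the estimate for any solution in $\cX_T$.

Replacing $a$ by $\theta a$ with $\theta\in[0,1]$ preserves $\Lambda\ge\Lambda_0$. So the estimate is uniform in $\theta$, and existence follows from (P1) by the method of continuity.
\end{proof}

\section{The nonlocal models and their limit}\label{sec:main}

\subsection{Setting and main results}

For rough data we keep the hypotheses of \cite{EPSZ}, except for \eqref{small}. We also allow them to be imposed only on an invariant strip.

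\begin{Assumptions}\label{basic}
Let $I=[0,\infty)$, or let $I=[0,K_v]$ and $f_v(\cdot,K_v)\le0$. On $\Sigma=[0,\infty)\times I$ the following hold.
\begin{itemize}
\item[(i)] $D_c$, $\chi$ and $a=c\chi$ are continuous and bounded, and $\inf D_c>0$.
\item[(ii)] $g,f_c,f_v$ are $C^1$, the gradients of $g$ and $f_v$ are bounded, and $f_c(0,\cdot)=0$, $f_v(\cdot,0)=0$.
\item[(iii)] Either the gradient of $f_c$ is bounded, or $|f_c|\le C(1+c^s)$ and $cf_c\le C-C^{-1}c^{s+1}$ for some $s\ge0$.
\end{itemize}
The initial values $c_0\in L^2(\Omega)$ and $v_0\in H^1(\Omega)$ satisfy $(c_0,v_0)\in\Sigma$ a.e.
\end{Assumptions}

\begin{Assumptions}[Stability]\label{stabass}~
\begin{itemize}
\item[(i)] $\inf_\Sigma\Lambda(D_c,a,b)>0$.
\item[(ii)] Outside some compact subset of $\Sigma$, either \eqref{small} holds, or $D_c,a,b$ depend on $c$ alone.
\end{itemize}
\end{Assumptions}

Since $\Lambda\ge D_c-|ab|$, condition \eqref{small} implies Assumptions \ref{stabass}.

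\begin{Example}
In \cite[Example 5.5]{EPSZ} one has $I=[0,K_v]$ and
\[
D_c=\frac{1+c}{1+c+v},\qquad\chi=\frac{\chi_0}{1+c+v},\qquad g=\frac{S_{cc}c+S_{cv}v}{1+c+v},
\]
with positive constants. Condition \eqref{small} requires at least $(1+K_v)\chi_0S_{cc}<1$, and it also restricts $S_{cv}$. Assumption \ref{stabass}(ii) always holds here, because $b\to0$ as $c\to\infty$. Moreover,
\[
\frac{ab}{D_c}\le\chi_0S_{cc}\frac{c(1+v)}{(1+c)(1+c+v)^2}\le\frac4{27}\chi_0S_{cc},
\]
with equality at $(c,v)=(\frac12,0)$. For the adhesion model in one dimension, where $\mu=0$, Assumptions \ref{stabass} thus reduce to $\chi_0S_{cc}<27/4$, whatever the values of $K_v$ and $S_{cv}$.
\end{Example}

We use the solution concept of \cite{EPSZ}.

\begin{Definition}
Let $r\in[0,r_0]$. A pair $(c_r,v_r)$ with values in $\Sigma$ is a weak-strong solution of \eqref{sys} on $(0,T)$ if
\begin{itemize}
\item[(i)] $c_r\in L^2(0,T;H^1(\Omega))$ is weakly continuous from $[0,T]$ to $L^2(\Omega)$, $\partial_tc_r\in L^1(0,T;(W^{1,\infty}(\Omega))^*)$, and $f_c(c_r,v_r)\in L^1(Q_T)$;
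\item[(ii)] $v_r\in C([0,T];H^1(\Omega))$, $\partial_tv_r\in L^2(Q_T)$, and $D_vv_r\in L^2(0,T;H^2(\Omega))$;
\item[(iii)] the first equation holds weakly with the no-flux condition, the second one and $D_v\partial_\nu v_r=0$ hold a.e., and the initial values are attained.
\end{itemize}
It is global if this holds for all $T>0$.
\end{Definition}

\begin{Theorem}[Rough data]\label{thmA}
Under Assumptions \ref{basic}, problem \eqref{sys} has a global weak-strong solution for every $r\in(0,r_0]$. If Assumptions \ref{stabass} hold as well, these solutions can be chosen so that every sequence $r_m\to0$ has a subsequence along which
\[
(c_{r_m},v_{r_m})\to(c,v)\quad\text{strongly in }L^2(Q_T)\text{ and weakly in }L^2(0,T;H^1(\Omega))\quad\text{for all }T>0,
\]
where $(c,v)$ is a global weak-strong solution of the local problem.
\end{Theorem}

The next theorem uses neither Assumptions \ref{basic} nor Assumptions \ref{stabass}.

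\begin{Theorem}[Strong solutions]\label{thmB}
Let $D_v\ge0$, $p>n+2$, and $D_c,\chi,g,f_c,f_v\in C^2(\R^2)$. Let $U=(c,v)\in W^{2,1}_p(Q_T)^2$ solve the local problem, and suppose that
\[
\Lambda(D_c(U),a(U),b(U))>0\qquad\text{on }\overline{Q_T}.
\]
Then, for all small $r$, problem \eqref{sys} with the same initial values has exactly one solution $U_r=(c_r,v_r)$ with $c_r-c\in\cX_T$ and $v_r\in C([0,T];W^{1,p}(\Omega))$. It satisfies
\begin{align}
\|\nabla(U_r-U)\|_{L^p(Q_T)}&\le C\big(r^{1/p}+\omega(r)\big),\label{rate1}\\
\|U_r-U\|_{L^p(Q_T)}&\le C\big(r+\omega(r)\big),\label{rate2}\\
\|U_r-U\|_{L^\infty(Q_T)}&\le C\big(r+\omega(r)\big)^{1-\frac{n+2}p}.\label{rate3}
\end{align}
If $c_0,v_0\ge0$, $f_c(0,\cdot)=0$ and $f_v(\cdot,0)=0$, then $c_r,v_r\ge0$.
\end{Theorem}

Only the values of the coefficients near the range of $U$ matter here. For chemotaxis, $g=v$, the condition reduces to $D_c(U)>0$. So Theorem \ref{thmB} covers the classical Keller--Segel system in every dimension, on every compact time interval on which its strong solution exists.

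\subsection{Existence and convergence for rough data}

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Step 1: approximate solutions.} Fix $r$. For $m\in\mathbb N$ let $\cP^m$ be given by Lemma \ref{smooth} with $q=2$ and $\eps=1/m$. Put $\theta_m=(1+|f_c|/m)^{-1}$. We solve \eqref{sys} on $(0,m)$ with $\cP^m$ and $\theta_mf_c$ in place of $\cR_r$ and $f_c$. Extend $D_c,a,g,\theta_mf_c,f_v$ to $\R^2$ by composition with the projection onto $\Sigma$.

Given $\bar c\in L^2(Q_m)$, let $v$ solve the second equation with the Lipschitz nonlinearity $f_v(\bar c,v)$. The sign conditions on $f_v$ give $v\in I$. Since $|f_v|\le Cv$, the function $v$ is bounded in $L^\infty(0,m;L^2(\Omega))$ independently of $\bar c$. Let $c$ solve the linear no-flux problem
\[
\partial_tc=\nabla\cdot\big(D_c(\bar c,v)\nabla c-a(\bar c,v)\cP^m\nabla g(\bar c,v)\big)+(\theta_mf_c)(\bar c,v),\qquad c(0)=c_0,
\]
where the gradient of $g$ is moved onto the kernel. Then $\|c(t)\|_2^2\le C_1(1+\int_0^t\|\bar c\|_2^2)$, with $C_1=C_1(m,r)$. So the map $\bar c\mapsto c$ preserves the closed convex set $\{\|\bar c(t)\|_2^2\le C_1e^{C_1t}\text{ a.e.}\}$. It is continuous, and it is compact by the Aubin--Lions lemma. Schauder's theorem gives a fixed point, with $c\in L^2(0,m;H^1)$ and $\partial_tc\in L^2(0,m;(H^1)^*)$. Both $a$ and $f_c$ vanish where $c\le0$, so testing with $\min\{c,0\}$ shows that $c\ge0$.

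Let $T\le m$. From $|f_v|\le Cv$, maximal $L^2$ regularity if $D_v>0$, and differentiation of the ordinary differential equation if $D_v=0$, we get
\begin{equation}\label{vest}
\|v\|_{L^\infty(0,T;L^2)}+\|\partial_tv\|_{L^2(Q_T)}+D_v\|v\|_{L^2(0,T;H^2)}\le C(T),\quad
\|\nabla v(t)\|_2^2\le C(T)\Big(1+\int_0^t\|\nabla c\|_2^2\Big).
\end{equation}

\emph{Step 2: an entropy.} Let Assumptions \ref{stabass} hold, and let $\mathcal K$ be the compact set in (ii). We construct a bounded continuous $w$ on $\Sigma$ and $\delta>0$ such that
\begin{equation}\label{wprop}
q(w;D_c,a,b)\ge\delta\text{ on }\Sigma,\qquad\partial_vw\text{ is continuous and has compact support.}
\end{equation}
First we define $w_\infty$ on $\Sigma\setminus\mathcal K$. In the first case of (ii), choose $a_*,b_*>0$ with $|a|\le a_*$, $|b|\le b_*$ and $a_*b_*<D_*:=\inf D_c$ on this set. Put $w_\infty=b_*/a_*$. As $\mu\le1$,
\[
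q(w_\infty)\ge w_\infty D_c-\tfrac12(w_\infty^2a^2+b^2)\ge w_\infty(D_*-a_*b_*)>0 .
\]
In the second case put $w_\infty=w_0(D_c,a,b)$, with $w_0$ from Lemma \ref{weight}. In both cases $w_\infty$ does not depend on $v$. Let $\zeta\in C_c^\infty(\R^2;[0,1])$ equal one near $\mathcal K$. Let $w_1$ be smooth and so close to $w_0(D_c,a,b)$ on $\Sigma\cap\operatorname{supp}\zeta$ that $q(w_1)\ge\delta_0/2$ there. By the concavity of $q$, the function $w=\zeta w_1+(1-\zeta)w_\infty$ satisfies \eqref{wprop}.

Define
\[
\psi(c,v)=\int_0^cw(c',v)\,dc',\qquad\Psi(c,v)=\int_0^c\psi(c',v)\,dc' .
\]
Then $\psi$ is comparable to $c$ and $\Psi$ to $c^2$. Moreover, $\psi$ is $C^1$ with bounded gradient, and $|\partial_v\Psi|\le Cc$.

\emph{Step 3: estimates.} The properties of $\Psi$ justify, by mollification in time, the identity
\begin{align*}
\frac d{dt}\int_\Omega\Psi(c,v)={}&-\big\langle D_c\nabla c-a\cP^m(b\nabla c+\partial_vg\,\nabla v),\ w\nabla c+\partial_v\psi\,\nabla v\big\rangle\\
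&+\int_\Omega\big(\psi\,\theta_mf_c+\partial_v\Psi\,\partial_tv\big).
\end{align*}
By \eqref{comm}, \eqref{coer} and \eqref{wprop},
\begin{equation}\label{princ}
\langle D_c\nabla c-a\cP^m(b\nabla c),w\nabla c\rangle\ge\big(\delta-C\omega(r)-C/m\big)\|\nabla c\|_2^2 .
\end{equation}
The other flux terms are at most $C\|\nabla v\|_2(\|\nabla c\|_2+\|\nabla v\|_2)$. In the two cases of Assumption \ref{basic}(iii) we have $\psi\theta_mf_c\le Cc^2$ and $\psi\theta_mf_c\le C-C^{-1}\theta_mc^{s+1}$, respectively. For small $r$ and large $m$, \eqref{vest} and Gronwall's lemma now yield
\begin{equation}\label{cest}
\|c\|_{L^\infty(0,T;L^2)}+\|\nabla c\|_{L^2(Q_T)}+\|\nabla v\|_{L^\infty(0,T;L^2)}+\|\theta_mf_c\|_{L^\sigma(Q_T)}\le C(T).
\end{equation}
Here $\sigma=2$ in the first case and $\sigma=\min\{2,1+1/s\}$ in the second, where we use the bound obtained for $\int_{Q_T}\theta_mc^{s+1}$. By the equation, $\partial_tc$ is bounded in $L^\sigma(0,T;(W^{1,\infty})^*)$.

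For an arbitrary fixed $r$, and without Assumptions \ref{stabass}, take $w=1$. Compare $\cP^m$ with one fixed operator from Lemma \ref{smooth}. For $m\ge1/\eps$ this gives
\[
\|\cP^m\nabla g(c,v)\|_2\le2\eps\|\nabla g(c,v)\|_2+C(\eps)r^{-1}\|g(c,v)\|_2 .
\]
With $\eps$ small this replaces \eqref{princ}, and \eqref{cest} follows with a constant depending on $r$.

\emph{Step 4: the limits.} Let $m\to\infty$ with $r$ fixed. By \eqref{vest}, \eqref{cest}, the Aubin--Lions lemma and a diagonal argument, a subsequence $(c_m,v_m)$ converges a.e., strongly in $L^2(Q_T)$, and weakly in $L^2(0,T;H^1)$, for every $T$. Denote the limit by $(c,v)$. Then $\nabla g(c_m,v_m)\rightharpoonup\nabla g(c,v)$ in $L^2(Q_T)$. For every smooth $\varphi$,
\[
(\cP^m)^*(a(c_m,v_m)\nabla\varphi)\to\cR_r(a(c,v)\nabla\varphi)\quad\text{in }L^2(Q_T).
\]
So the nonlocal term converges. The diffusion term converges because $D_c$ is bounded and continuous. The reaction terms converge by Vitali's theorem, since $\sigma>1$. The bounds on the time derivatives give the weak continuity of $c$ and the initial values. Finally, $v\in C([0,T];H^1)$ follows from maximal regularity if $D_v>0$, and from $\partial_tv\in L^2(0,T;H^1)$ if $D_v=0$.

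We have obtained a global solution. Under Assumptions \ref{stabass} it inherits \eqref{vest} and \eqref{cest}, with $f_c$ in place of $\theta_mf_c$, uniformly for small $r$. Now let $r_m\to0$. The same argument applies, since the operators $\cR_{r_m}$ are self-adjoint and converge strongly to the identity.
\end{proof}

\subsection{Convergence rates}

\begin{proof}[Proof of Theorem \ref{thmB}]
By (P3), $U$ is continuous and $\nabla U$ is bounded. We shall construct $U_r$ uniformly close to $U$. So we may assume that $D_c,a,g,f_c,f_v$ are bounded in $C^2(\R^2)$. Coefficients without an argument are evaluated at $U$. We look for $U_r=U+V$ with $V=(u,y)$.

\emph{Step 1: the second equation.} For $\|u\|_{\cX_T}\le1$ let $y=y[u]$ solve
\begin{equation}\label{mild}
y(t)=\int_0^te^{(t-s)D_v\Delta}\big(f_v(U+V)-f_v(U)\big)(s)\,ds .
\end{equation}
Since $p>n$, the nonlinearity satisfies
\begin{align*}
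\|f_v(U+V)-f_v(U)\|_{W^{1,p}}&\le C\|V\|_{W^{1,p}},\\
\|f_v(U+V_1)-f_v(U+V_2)\|_{W^{1,p}}&\le C(1+\|V_2\|_{W^{1,p}})\|V_1-V_2\|_{W^{1,p}} .
\end{align*}
By (P4), Picard iteration and Gronwall's lemma, \eqref{mild} has a unique solution in $C([0,T];W^{1,p})$. We have $y[0]=0$ and
\begin{equation}\label{ylip}
\|y[u_1](t)-y[u_2](t)\|_{W^{1,p}}\le C\|u_1-u_2\|_{\cX_t},\qquad\|y[u](t)\|_q\le C\int_0^t\|u\|_q\,ds\quad(q=p,\infty).
\end{equation}

\emph{Step 2: the first equation.} Put $Z=U+V$ and let $g'$ be the gradient of $g$. Subtracting the local equation, we see that $u$ has to solve \eqref{lin} with $A=D_c$, $h(u)=f_c(Z)-f_c(U)$, and
\begin{align*}
G(u)&=-a(\cR_r-\mathrm{Id})\nabla g(U)-a\cR_r(\partial_vg\,\nabla y)+N(V),\\
N(V)&=(D_c(Z)-D_c)\nabla(c+u)-(a(Z)-a)\cR_r(g'(Z)\nabla Z)-a\cR_r\big((g'(Z)-g')\nabla Z\big).
\end{align*}
Let $\Gamma u\in\cX_T$ be the solution given by Theorem \ref{maxreg} for the data $G(u),h(u)$. At each time,
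\[
\|N(V_1)-N(V_2)\|_p\le C\|V_1-V_2\|_\infty\big(1+\|\nabla V_1\|_p+\|\nabla V_2\|_p\big)+C\|V_2\|_\infty\|\nabla(V_1-V_2)\|_p .
\]
Let $\|u_1\|_{\cX_T},\|u_2\|_{\cX_T}\le\eps\le1$. Then (P3), \eqref{ylip} and Theorem \ref{maxreg} give, for all $\tau\le T$,
\[
\|\Gamma u_1-\Gamma u_2\|_{\cX_\tau}^p\le C_2\int_0^\tau\|u_1-u_2\|_{\cX_t}^p\,dt+C_2\eps^p\|u_1-u_2\|^p_{\cX_\tau} .
\]
Choose $\lambda$ and $\eps$ with $C_2(\lambda^{-1}+\eps^p)\le2^{-p}$. Equip $\cX_T$ with the equivalent norm $\sup_\tau e^{-\lambda\tau/p}\|u\|_{\cX_\tau}$. On the ball of radius $R=\eps e^{-\lambda T/p}$, the map $\Gamma$ has Lipschitz constant at most $\frac12$. Since $\nabla g(U)\in L^p(0,T;W^{1,p})$, \eqref{cons1} shows that $\Gamma0\to0$ as $r\to0$. For small $r$ there is thus a unique fixed point in this ball, it lies in the interior, and
\begin{equation}\label{stabest}
\|u\|_{\cX_T}\le C\|(\cR_r-\mathrm{Id})\nabla g(U)\|_{L^p(Q_T)}\le C\big(r^{1/p}+\omega(r)\big).
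\end{equation}
Together with \eqref{ylip} this proves \eqref{rate1}.

For any other solution in the stated class, the weighted norm of its first component minus $c$ on $(0,\tau)$ is continuous in $\tau$ and tends to zero with $\tau$. As long as this norm is at most $R$, the contraction estimate shows that the two solutions agree. So it never reaches $R$, and uniqueness follows.

For the sign, note that $\Theta_r\in L^{p'}$ since $p>n$. Hence, for fixed $r$, the drift $\chi(U_r)\cR_r\nabla g(U_r)$ lies in $L^p(0,T;L^\infty)$. Also $|f_c(U_r)|\le C|c_r|$ and $|f_v(U_r)|\le C|v_r|$. Testing with the negative parts gives $c_r,v_r\ge0$.

\emph{Step 3: duality.} Let $\widetilde A=D_c-ab>0$, $\lambda\ge1$, and $\|H\|_{L^{p'}(Q_T)}=1$. Solve
\[
-\partial_t\psi+\lambda\psi-\nabla\cdot(\widetilde A\nabla\psi)=H,\qquad\partial_\nu\psi=0,\qquad\psi(T)=0 .
\]
The evolution is contractive in $L^{p'}(\Omega)$, so $\lambda\|\psi\|_{L^{p'}(Q_T)}\le1$. By (P2), interpolation, and (P3) with $p>n+2$,
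\[
\|\psi\|_{W^{2,1}_{p'}(Q_T)}+\lambda^{1/2}\|\psi\|_{L^{p'}(0,T;W^{1,p'})}+\|\nabla\psi\|_{L^{(p/2)'}(Q_T)}\le C,
\]
with $C$ independent of $\lambda$. Testing the equation for $u$ with $e^{-\lambda t}\psi$, we obtain
\begin{align*}
\int_{Q_T}e^{-\lambda t}uH=\int_{Q_T}e^{-\lambda t}\Big[&\big(\nabla g(U)+b\nabla u+\partial_vg\,\nabla y\big)\cdot(\cR_r-\mathrm{Id})(a\nabla\psi)\\
&+a\,\partial_vg\,\nabla y\cdot\nabla\psi-N(V)\cdot\nabla\psi+h(u)\psi\Big].
\end{align*}
By \eqref{cons2}, \eqref{cons1} and \eqref{rate1}, the first line contributes at most
\[
C(r+\omega(r))+C(r^{1/p}+\omega(r))(r^{1/p'}+\omega(r))\le C(r+\omega(r)).
\]
Write $\|\cdot\|_*$ for the norm of $e^{-\lambda t}(\cdot)$ in $L^p(Q_T)$. By \eqref{ylip} we have $\|y\|_*\le C\lambda^{-1}\|u\|_*$. In the next term we integrate by parts, using $\partial_\nu\psi=0$, and get the bound $C\|y\|_*$. Splitting $\nabla Z=\nabla U+\nabla V$ gives $N(V)=N_1+N_2$, where at each time
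\[
\|N_1\|_p+\|h(u)\|_p\le C\|V\|_p,\qquad\|N_2\|_{p/2}\le C\|V\|_p\|\nabla V\|_p .
\]
Taking the supremum over $H$, we arrive at
\[
\|u\|_*\le C(r+\omega(r))+C\big(\lambda^{-1/2}+\|\nabla V\|_{L^p(Q_T)}\big)\|u\|_* .
\]
Fix $\lambda$ large. For small $r$ the last term can be absorbed, by \eqref{rate1}. This proves \eqref{rate2}.

Finally, let $\alpha=1-\frac{n+2}p$. By (P3) and \eqref{stabest}, the functions $u$ are bounded in $C^{\alpha/2,\alpha}$. Averaging over parabolic balls of small radius $\rho$ gives $\|u\|_{L^\infty}\le C(\rho^\alpha+\rho^{\alpha-1}\|u\|_{L^p(Q_T)})$. The choice $\rho=r+\omega(r)$ and \eqref{ylip} yield \eqref{rate3}.
\end{proof}

\begin{Remark}[Periodic setting]
On a flat torus the proofs of Theorems \ref{maxreg}, \ref{thmA} and \ref{thmB} apply with the boundary terms omitted. There $\cR_r\nabla$ coincides with $\mathcal A_r$ or $\mathring\nabla_r$, so the results concern the original models. Since $\Theta_r$ is even, the right-hand side of \eqref{cons1} can be replaced by $C(r^2+\omega(r))\|X\|_{W^{2,q}}$. If $g(U)\in L^p(0,T;W^{3,p})$, the first inequality in \eqref{stabest} then improves all three rates to $r^2+\omega(r)$.
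\end{Remark}

\section{Sharpness}\label{sec:sharp}

In this section $F_r\equiv n+1$, so that $\cR_r=\cR_r^0$ and $\omega=0$.

\subsection{The two thresholds}

For $\kappa>0$ take
\begin{equation}\label{model}
D_c=1,\qquad\chi(c)=\kappa\min\{1,1/c\},\qquad g=\pm c,\qquad f_c=f_v=0,\qquad v_0=0 .
\end{equation}
Then $a(c)=\kappa\min\{c,1\}$. Assumptions \ref{basic} and \ref{stabass}(ii) hold. Assumption \ref{stabass}(i) means $\kappa<1$ if $g=c$, and $\kappa\mu<1$ if $g=-c$. All weak-strong solutions have $\partial_tc_r\in L^2(0,T;(H^1)^*)$, and hence $c_r\in C([0,T];L^2)$.

The linear instability caused by negative Fourier modes is well known, see e.g.\ \cite{ChP}. So is the nonexistence for backward diffusion, see e.g.\ \cite{Kich}. The point of (ii) below is that a single initial value rules out all sequences of radii, although the local problem is just the heat equation.

\begin{Theorem}\label{thmC}
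Consider \eqref{model} in any smooth bounded domain, and let $T>0$.
\begin{itemize}
\item[(i)] Let $g=c$ and $\kappa>1$. If $1\le c_0\in L^2(\Omega)\setminus H^1(\Omega)$, then the local problem has no weak-strong solution on $(0,T)$.
\item[(ii)] Let $g=-c$ and $\kappa\mu>1$. There is $c_0\in C(\overline\Omega;[\frac32,\frac52])$ such that no sequence of weak-strong solutions $c_{r_m}$ with $r_m\to0$ converges in $L^2(Q_T)$.
\item[(iii)] Let $g=-c$ and $\kappa\mu>1$. There is $c_0\in2+C_c^\infty(\Omega)$ with values in $[\frac32,\frac52]$ for which $c_r$ does not converge uniformly on $Q_T$ to the smooth local solution.
\end{itemize}
\end{Theorem}

\begin{proof}[Proof of (i)]
A solution satisfies $\partial_tc=\Delta B(c)$ with $B'=1-a$. Since $B'\ge0$ on $[0,1/\kappa]$, testing with $(1/\kappa-c)_+$ gives $c\ge1/\kappa$. On $[1/\kappa,\infty)$ the function $B$ is nonincreasing. For $0<s<T/2$ put $z(t)=\int_t^{t+s}B(c)\,dt'$. Then
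\[
\langle c(t+s)-c(t),\varphi\rangle=-\langle\nabla z(t),\nabla\varphi\rangle\qquad\text{for }\varphi\in H^1(\Omega).
\]
The choice $\varphi=\partial_tz=B(c(t+s))-B(c(t))$ shows that $\|\nabla z(t)\|_2$ is nondecreasing. Hence
\[
\|\nabla z(0)\|_2^2\le\frac2T\int_0^{T/2}\|\nabla z\|_2^2\,dt\le\frac{2s^2}T\|\nabla B(c)\|^2_{L^2(Q_T)} .
\]
As $z(0)/s\to B(c_0)$ in $L^2$, we get $B(c_0)\in H^1(\Omega)$. But $B$ is affine and nonconstant on $[1,\infty)$, so $c_0\in H^1(\Omega)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (ii)]
By Lemma \ref{spec}, in $\Omega_r$ the equation reads
\[
\partial_tc_r=\nabla\cdot\bj,\qquad\bj=\nabla c_r+a(c_r)\nabla K_r*c_r .
\]
The measure $\nabla K_r$ has total variation $C/r$. Put $\sigma(k)=-k^2(1+\kappa\phi(k))$. The set $\{k>0:\sigma(k)>0\}$ is nonempty and lies in a compact interval $[k_-,k_+]\subset(0,\infty)$. Choose $k_0>0$, $\beta>1$ and $\sigma_0>0$ with $\sigma\ge\sigma_0$ on $[k_0,\beta k_0]$. With $\eps\le\frac14$ to be fixed later, let
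\[
c_0=2+\eps\sum_{j\ge1}j^{-2}\cos(\beta^jx_1).
\]
Suppose that $c_r$ converges in $L^2(Q_T)$ along a sequence $r\to0$. We show that a local free energy becomes negative almost at once and then stays negative, whereas its limit is nonnegative.

\emph{Step 1: the linear phase.} Put
\[
\tilde c=2+\sum_jA_j(t)\cos(\beta^jx_1),\qquad A_j(t)=\eps j^{-2}e^{\sigma(r\beta^j)t/r^2}.
\]
Call $j$ unstable if $\sigma(r\beta^j)>0$. There are at most $L$ unstable indices, with $L$ independent of $r$ and $\eps$. All of them are of the form $(1+o(1))\log_\beta(1/r)$, and for small $r$ one of them, $j_*$, has $\sigma(r\beta^{j_*})\ge\sigma_0$. Let $t_r$ be the first time at which some unstable amplitude $A_j$ equals $1/(2L)$. Then
\[
t_r/r^2\to\infty,\qquad t_r\le C(\eps)r^2\log\log(1/r).
\]
For that index, $A_j(t_r)\ge A_{j_*}(t_r)$ implies $\sigma(r\beta^j)\ge\sigma_0-o(1)$. Thus, for small $r$,
\begin{equation}\label{neg}
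\sum_{j\text{ unstable}}A_j(t_r)^2\big(1+\kappa\phi(r\beta^j)\big)\le-\frac{\sigma_0}{8L^2k_+^2}.
\end{equation}
The remaining amplitudes sum to at most $2\eps$. So on $[0,t_r]$ we have $1\le\tilde c\le3$ and $a(\tilde c)=\kappa$. Since $\sigma(k)\le-k^2/2$ for large $k$, the series converges in $L^2(0,t_r;H^1(\Omega))$. Hence $\tilde c$ solves the same equation as $c_r$ in $(0,t_r)\times\Omega_r$, and $y=c_r-\tilde c$ satisfies
\[
\partial_ty=\nabla\cdot\big(\nabla y+a(c_r)\nabla K_r*y+(a(c_r)-a(\tilde c))\nabla K_r*\tilde c\big),\qquad y(0)=0 .
\]
Fix $0\ne\zeta\in C_c^\infty(\Omega)$, and let $\zeta_1\in C_c^\infty(\Omega)$ equal one near $\operatorname{supp}\zeta$. For small $r$,
\[
\|\zeta\,\nabla K_r*y\|_2\le Cr^{-1}\|\zeta y\|_2+C\|\zeta_1y\|_2,\qquad|\nabla K_r*\tilde c|\le C/r .
\]
Testing with $\zeta^2y$ gives $\frac d{dt}\|\zeta y\|_2^2\le Cr^{-2}\|\zeta y\|_2^2+C\|\zeta_1y\|_2^2$. Likewise, $\frac d{dt}\|\zeta_1y\|_2^2\le Cr^{-2}\|\zeta_1y\|_2^2+C\|y\|_2^2$. Two applications of Gronwall's lemma yield
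\begin{equation}\label{close}
\|\zeta y(t_r)\|_2^2\le Ct_re^{Ct_r/r^2}\|y\|^2_{L^2(Q_{t_r})}\to0 .
\end{equation}

\emph{Step 2: the free energy at time $t_r$.} Define $H$ by $H''=1/a$ and $H(2)=H'(2)=0$. It is continuous and nonnegative on $[0,\infty)$, and $H(c)=(c-2)^2/(2\kappa)$ for $c\ge1$. With $z=c-2$ put
\[
\cE_r(c)=\int_\Omega\zeta^2H(c)+\tfrac12\,\zeta z\,K_r*(\zeta z)\,dx .
\]
The stable modes change $\cE_r(\tilde c(t_r))$ by at most $C\eps$. The unstable frequencies and their differences tend to infinity. So, by the Riemann--Lebesgue lemma, the unstable modes contribute $\|\zeta\|_2^2/(4\kappa)$ times the sum in \eqref{neg}, up to $o(1)$. Fix $\eps$ small. Since $|H(s)-H(s')|\le C(|s-s'|+|s-s'|^2)$ for $s\ge0$ and $s'\in[1,3]$, \eqref{close} gives $\gamma>0$ with
\begin{equation}\label{drop}
\cE_r(c_r(t_r))\le-\gamma\qquad\text{for small }r .
\end{equation}

\emph{Step 3: later times.} Let $z=c_r-2$. We claim that
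\begin{equation}\label{slow}
\cE_r(c_r(t))\le\cE_r(c_r(t_r))+C\int_{t_r}^t(1+\|z\|_2^2)\,dt'\qquad(t\ge t_r).
\end{equation}
For small $\tau>0$ replace $H$ by the function $H_\tau$ associated with $a_\tau=\max\{a,\tau\}$, and denote the resulting energy by $\cE_r^\tau$. Then $H_\tau\to H$ uniformly, and $a_\tau H_\tau'(c_r)^2\le C(1+z^2)$ uniformly in $\tau$. Put
\[
\pi=H_\tau'(c_r)+K_r*z,\qquad m=K_r*(\zeta z)-\zeta K_r*z,\qquad W=2\pi\nabla\zeta+\nabla m .
\]
As $\zeta$ is Lipschitz, $\|m\|_2\le Cr\|z\|_2$ and $\|\nabla m\|_2\le C\|z\|_2$. On $\operatorname{supp}\zeta$ we have $a_\tau\nabla\pi=\bj-\bj'$ with $\bj'=(a-a_\tau)\nabla K_r*z$. Therefore
\begin{align*}
\frac d{dt}\cE_r^\tau(c_r)&=-\int_\Omega\bj\cdot\nabla(\zeta^2\pi+\zeta m)
=\int_\Omega-\frac{|\zeta\bj|^2}{a_\tau}+\zeta\bj\cdot\Big(\frac{\zeta\bj'}{a_\tau}-W\Big)-m\,\bj\cdot\nabla\zeta\\
&\le\frac12\int_\Omega\big(\tau\zeta^2|\nabla K_r*z|^2+a_\tau|W|^2\big)+\int_\Omega z\,\nabla\cdot(m\nabla\zeta)-a\,m\,\nabla\zeta\cdot\nabla K_r*z\\
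&\le C\tau r^{-2}\|z\|_2^2+C(1+\|z\|_2^2).
\end{align*}
Integrating and letting $\tau\to0$ proves \eqref{slow}.

Since $c_r$ converges in $L^2(Q_T)$, \eqref{drop} and \eqref{slow} provide $T_1>0$ with $\cE_r(c_r(t))\le-\gamma/2$ for $t\in[t_r,T_1]$ and small $r$. Along a subsequence, $c_r(t)$ converges in $L^2(\Omega)$ to some $c(t)$ for a.a.\ $t\in(0,T_1)$. For such $t$, the inequality $H\ge0$ gives
\[
\liminf_{r\to0}\cE_r(c_r(t))\ge\tfrac12\|\zeta(c(t)-2)\|_2^2\ge0 .
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of (iii)]
By Lemma \ref{smooth} the form $\|\nabla u\|_2^2+\kappa\langle\nabla u,\cR_r\nabla u\rangle$ on $H^1(\Omega)$ is closed and bounded below. Let $L_r$ be the associated self-adjoint operator. The local solution solves $\partial_tc=(1+\kappa)\Delta c$ and stays in $[\frac32,\frac52]$. If $c_r\to c$ uniformly, then $c_r\ge1$ for small $r$, and hence $c_r-2=e^{-tL_r}(c_0-2)$.

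Suppose that this happens for every $c_0$ as in the statement, and let $r$ run through a null sequence. By linearity, $e^{-TL_r}u$ is then bounded in $L^2$ for each $u\in C_c^\infty(\Omega)$. Apply the Banach--Steinhaus theorem in the Fr\'echet space of smooth functions supported in $\operatorname{supp}\zeta$. It gives $\|e^{-TL_r}u\|_2\le C\|u\|_{C^l}$ for some $l$.

Now take $u=\zeta\cos(k_0x_1/r)$. Then $\|u\|_{C^l}\le Cr^{-l}$, and the value of the form at $u$ is $(-\sigma(k_0)+o(1))r^{-2}\|u\|_2^2$. The spectral theorem and Jensen's inequality give $\|e^{-TL_r}u\|_2\ge e^{\sigma_0T/(2r^2)}\|u\|_2$ for small $r$. This is a contradiction.
\end{proof}

\subsection{The rates}

\begin{Theorem}\label{thmD}
Let $\Omega=B_1$, $D_c=1$, $D_v=0$, $g=v$, $f_c=f_v=0$, and let $\chi$ be smooth with $c\chi=1$ for $c\ge\frac12$. For the stationary local solution $c=v=2+x_1$ and small $r$, the solutions from Theorem \ref{thmB} satisfy
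\[
\|\nabla(c_r-c)\|_{L^p(Q_T)}\ge C^{-1}r^{1/p},\qquad\text{and, if }n\ge2,\qquad\|c_r-c\|_{L^1(Q_T)}\ge C^{-1}r .
\]
\end{Theorem}

\begin{proof}
We have $v_r=v$ and, for small $r$, $a(c_r)=1$. So $u=c_r-c$ solves the no-flux problem
\[
\partial_tu=\nabla\cdot(\nabla u+Ye_1),\qquad Y(x)=\int_{\{z\in B_1:\,|x+rz|>1\}}\Theta_0(z)\,dz .
\]
Write $\hat x=x/|x|$. By symmetry, $Y=y_1\hat x\hat x^T+y_2(\mathrm{Id}-\hat x\hat x^T)$, with radial functions $y_1,y_2\ge0$ which vanish for $|x|\le1-r$. For $|x|\ge1-r/2$ the domain of integration contains $\{z\in B_1:z\cdot\hat x>\frac12\}$, so $y_1,y_2\ge C^{-1}$ there. Let $0\le\theta\in C_c^\infty(0,T)$, $\theta\ne0$, and test with $\psi=\theta(t)\eta(|x|)\hat x_1$:
\[
\int_{Q_T}\theta\Big(y_1\eta'\,\hat x_1^2+y_2\frac{\eta}{|x|}(1-\hat x_1^2)\Big)=\int_{Q_T}\big(u\,\partial_t\psi-\nabla u\cdot\nabla\psi\big).
\]
First take $\eta(\rho)=(\rho-1+r)_+$. The left-hand side is at least $r/C$. Since $u$ is uniformly bounded, the right-hand side is at most $Cr^2+Cr^{1/p'}\|\nabla u\|_{L^p(Q_T)}$. This proves the first bound.

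Next take a fixed smooth $\eta$ which vanishes near $0$ and equals one near $1$. For $n\ge2$ the left-hand side is again at least $r/C$. Since $\partial_\nu\psi=0$, the right-hand side equals $\int_{Q_T}u(\partial_t\psi+\Delta\psi)$, which is at most $C\|u\|_{L^1(Q_T)}$.
\end{proof}

\section{Discussion}\label{sec:disc}

The two inequalities in \eqref{stab} exclude different phenomena. The upper one keeps the local diffusivity positive. Theorem \ref{thmB} gives convergence on any compact time interval on which a strong local solution stays in the stable range. This agrees with the time-restricted convergence seen in the simulations of \cite{EPSZ}. The lower inequality is invisible in the local model. If it fails, cell-cell repulsion can excite wavelengths of order $r$ while the local problem remains uniformly parabolic. For adhesion in one dimension this cannot happen, and parabolicity is the only condition.

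In a bounded domain the error is dominated by the layer in which the sensing region leaves $\Omega$. Its normal part produces the order $r^{1/p}$ for the gradient. Its tangential part acts as a boundary source of size $r$ and is felt throughout the domain. Both are absent in the periodic setting.

Several questions are not settled here. We do not treat the borderline case $\inf\Lambda=0$. For rough data we do not know whether Assumption \ref{stabass}(ii) can be dropped; it serves only to keep $\partial_v\psi$ bounded. For smooth solutions, \eqref{rate3} gives every order below one in the maximum norm, and Theorem \ref{thmD} excludes every order above one when $n\ge2$, but the order one itself remains open. Finally, in bounded domains our results concern $\mathcal T_r$ and $\mathcal S_r$, as do those of \cite{EPSZ}. Applying $\mathcal A_r$ to a signal extended by zero creates a drift of size $1/r$ at the boundary, which our estimates do not cover.

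\end{document}
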